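\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CA}{\mathcal{C}_A}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Global Existence and Compactness for the Additively Normalised Prescribed Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed surface of negative Euler characteristic, Borer, Elbau and Weth introduced a volume-preserving flow whose stationary points have Gauss curvature $f+\lambda$, where $f$ is any given smooth function and $\lambda$ is a constant. They proved that the flow exists for all time, remains bounded and subconverges along every sequence of times tending to infinity. We give a short proof of this theorem. One application of the classical maximum principle, combined with the energy bound, gives a $C^1$-estimate which is uniform in time. Global existence and subconvergence then follow from linear Schauder theory. The argument allows Lipschitz initial data and gives subconvergence in $C^\infty$.
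\end{abstract}

\section{Introduction}

Let $(M,\bar g)$ be a smooth, closed, connected, oriented surface with $\chi(M)<0$. As in \cite{BEW}, we choose the background metric in its conformal class to have volume one and constant curvature $\bar K$, and we put
\[k:=-\bar K>0.\]
The curvature of $g=\e^{2u}\bar g$ is $K_g=-\e^{-2u}(\Delta_{\bar g}u+k)$. Thus $g$ has a given curvature $f\in C^\infty(M)$ exactly when $u$ is a critical point of
\[
E_f(u):=\frac12\int_M\bigl(|\nabla_{\bar g}u|_{\bar g}^2-2ku-f\e^{2u}\bigr)\,d\mu_{\bar g}.
\]
The study of this problem goes back to Kazdan and Warner \cite{KW}. There is exactly one solution if $f\le0$ and $f\not\equiv0$. For sign-changing $f$ there may be none or several, see \cite{KW,DL,BGS}.

Flows of the form $\partial_tu=\alpha(t)f-K_g$ were used by Struwe on the sphere \cite{Str05} and on the torus \cite{Str20}, and by Ho \cite{Ho} for $\chi(M)<0$ and $f<0$. To treat arbitrary $f$, Borer, Elbau and Weth \cite{BEW} considered instead $\partial_tu=f-K_g-\alpha(t)$, with $\alpha(t)$ chosen to fix the volume. Their main result \cite[Theorem 3.1]{BEW} gives, for initial data in $W^{2,p}$ with $p>2$, a unique global solution, which is bounded and subconverges in $H^2$ to a stationary point along every sequence $t_l\to\infty$.

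Their proof has four stages. Local solutions are built from parabolic $L^p$-theory and a maximum principle for strong solutions, both developed in an appendix. Next comes an $L^\infty$-bound which grows with time. Following \cite{Str20}, this bound is made uniform by restarting the flow at selected times, where a Calder\'on--Zygmund estimate applies. Finally, the evolution equation of the curvature and a Gagliardo--Nirenberg inequality show that $\partial_tu\to0$ in $L^2$. We know of no other proof of the theorem. For the related mean field and Toda flows, Sun and Zhu \cite{SZ} and Luo, Sun and Wang \cite{LSW} use a chain of integral estimates leading to an $H^2$-bound.

We replace these stages by a single a priori estimate, Proposition~\ref{key}. Let $N$ be the maximum of $|u|$ on $[0,T]\times M$. The maximum principle shows that the gradient of $u$, \emph{measured in the evolving metric}, is at most $C(1+N)$. The energy bound and Morrey's inequality then give
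\[N\le C+C(1+N)^{2/3},\]
so $u$ and its gradient are bounded independently of $T$. Bounds for all derivatives follow, and they serve three purposes: they continue the solution, they let us pass from smooth to rough initial data, and they give compactness as $t\to\infty$. No $L^p$-regularity theory and no evolution equation for the curvature are needed. Beyond textbook facts, we quote only the Moser--Trudinger inequality and the linear Schauder theorem (Lemmas~\ref{MT} and~\ref{schauder}). Both tools are also used in \cite{BEW}.

The ingredients have well-known origins. Adding a multiple of $u^2$ to the squared gradient is Bernstein's device. The cancellation of the curvature term in Bochner's formula against the variation of the metric is familiar from Hamilton's work on the Ricci flow \cite{Ham}. Bartz, Struwe and Ye \cite{BSY} bounded the conformal factor of the Ricci flow on $S^2$ through a gradient estimate, which they obtained by reflection. Our uniqueness proof is the usual $L^1$-argument for nonlinear diffusion equations, see \cite{Vaz}, and approximation by smooth initial data is also used in \cite{SZ}. What we add is the way the gradient estimate and the energy bound are combined.

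Section~\ref{sec:flow} introduces the flow and its energy bounds, and Section~\ref{sec:results} states the results. Section~\ref{sec:static} contains one lemma on the static problem, needed only for the sign of $\lambda$. The results are proved in Section~\ref{sec:proofs}.

From now on $\Delta$, $\nabla$, $|\cdot|$, $d\mu$ and the $L^q$-norms $\|\cdot\|_q$ refer to $\bar g$, while a subscript $g$ refers to $g(t)=\e^{2u(t)}\bar g$. We write $\bar v:=\int_Mv\,d\mu$ and $\osc v:=\max v-\min v$. Unless stated otherwise, constants may depend on $(M,\bar g)$, $f$ and the volume $A$.

\section{The Flow and its Basic Properties}\label{sec:flow}

We need the Moser--Trudinger inequality only in the following non-sharp form, see \cite[Corollary 1.7]{Cha}.

\begin{lemma}\label{MT}
There are $\eta,C_{\mathrm{MT}}>0$, depending only on $(M,\bar g)$, such that
\[\int_M\e^{v-\bar v}\,d\mu\le C_{\mathrm{MT}}\exp\bigl(\eta\|\nabla v\|_2^2\bigr)\qquad\text{for all }v\in H^1(M).\]
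\end{lemma}

Fix $f\in C^\infty(M)$ and $A>0$, and let $\CA:=\{v\in H^1(M)\mid\int_M\e^{2v}d\mu=A\}$. The flow of \cite{BEW} is
\begin{align}
\partial_tu&=f-K_g-\alpha=\e^{-2u}(\Delta u+k)+f-\alpha,\label{flow}\\
u(0)&=u_0,\label{initial}
\end{align}
where
\[\alpha(t)=\alpha[u](t):=\frac1A\Bigl(k+\int_Mf\e^{2u(t)}d\mu\Bigr).\]
A \emph{solution} on $[0,T]$ is a function $u\in C([0,T]\times M)\cap C^\infty((0,T]\times M)$ satisfying \eqref{flow} for $t>0$ and \eqref{initial}. We call it \emph{regular} if also $u\in C([0,T];C^1(M))$. The following facts are contained in \cite[Proposition 2.2]{BEW}; we include their proof.

\begin{proposition}\label{energy}
Let $u$ be a regular solution on $[0,T]$ with $u_0\in\CA$. Put
\[F(t):=\int_M|\partial_tu(t)|^2\e^{2u(t)}d\mu,\qquad D:=2E_f(u_0)+k\log A+A\|f\|_\infty.\]
Then, for $t\in[0,T]$,
\begin{enumerate}
\item[(i)] $u(t)\in\CA$ and $|f-\alpha(t)|\le H:=2\|f\|_\infty+k/A$;
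\item[(ii)] $E_f(u(t))+\int_0^tF\,ds=E_f(u_0)$;
\item[(iii)] $\|\nabla u(t)\|_2^2+2\int_0^tF\,ds\le D$ and $\|\e^{2u(t)}\|_2^2\le C_{\mathrm{MT}}A^2\e^{16\eta D}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The volume $V(t)=\int_M\e^{2u(t)}d\mu$ satisfies $V'=2\alpha(A-V)$ and $V(0)=A$. Hence $V\equiv A$, and the bound follows from the definition of $\alpha$.

(ii) Since $\int_M\partial_tu\,\e^{2u}d\mu=0$ by (i), we have
\[\frac{d}{dt}E_f(u)=-\int_M(\Delta u+k+f\e^{2u})\,\partial_tu\,d\mu=-\int_M(\partial_tu+\alpha)\,\partial_tu\,\e^{2u}d\mu=-F.\]

(iii) Jensen's inequality gives $2\bar u\le\log A$, so $\|\nabla u\|_2^2\le2E_f(u)+k\log A+A\|f\|_\infty$. With (ii), this is the first bound. The second is Lemma~\ref{MT} for $v=4u(t)$.
\end{proof}

\section{Main Results}\label{sec:results}

\begin{theorem}\label{main}
Let $f\in C^\infty(M)$ and $A>0$, and let $u_0\in\CA$ be Lipschitz continuous. Then \eqref{flow}, \eqref{initial} has exactly one global solution
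\[u\in C([0,\infty)\times M)\cap C([0,\infty);H^1(M))\cap C^\infty((0,\infty)\times M).\]
It satisfies $E_f(u(t))\le E_f(u_0)$ for all $t\ge0$, and
\[\sup_{t>0}\|u(t)\|_{C^1(M)}<\infty.\]
Every sequence $t_l\to\infty$ has a subsequence along which $u(t_l)$ converges in $C^\infty(M)$ to some $u_\infty\in\CA$ with
\begin{equation}\label{static}
-\Delta u_\infty+\bar K=(f+\lambda)\e^{2u_\infty},\qquad\lambda=\frac1A\Bigl(\bar K-\int_Mf\e^{2u_\infty}d\mu\Bigr).
\end{equation}
Thus the metric $\e^{2u_\infty}\bar g$ has volume $A$ and Gauss curvature $f+\lambda$.
\end{theorem}

\begin{remark}
Since $W^{2,p}(M)\subset C^1(M)$ for $p>2$, this contains \cite[Theorem 3.1]{BEW}.
\end{remark}

The two criteria for $\lambda>0$ in \cite[Theorems 3.4 and 3.5]{BEW} also have short proofs. The second holds for every initial value.

\begin{theorem}\label{sign}
In Theorem~\ref{main}, we have $\lambda>0$ in each of the following cases:
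\begin{enumerate}
\item[(i)] $u_0\equiv\frac12\log A$, $-c\le f\le0$ for some $c>k/A$, and $\|f+c\|_1<\varepsilon$, where $\varepsilon>0$ depends only on $(M,\bar g)$, $A$ and $c$;
\item[(ii)] $f\le0$, $f\not\equiv0$ and $A\ge\kappa$, where $\kappa>0$ depends only on $(M,\bar g)$ and $f$.
\end{enumerate}
If in addition $f$ has a zero, then $f+\lambda$ changes sign.
\end{theorem}

\section{The Static Problem}\label{sec:static}

The next lemma uses the supersolution of Kazdan and Warner \cite{KW}. It plays no part in the proof of Theorem~\ref{main}.

\begin{lemma}\label{volume}
Let $f\le0$ and $f\not\equiv0$. There is $\kappa=\kappa(M,\bar g,f)$ such that $\int_M\e^{2v}d\mu<\kappa$ for every $\lambda\le0$ and every smooth solution $v$ of $-\Delta v-k=(f+\lambda)\e^{2v}$.
\end{lemma}

\begin{proof}
Let $\beta:=2k/|\bar f|$. The function $\beta|f|-2k$ has mean zero, so it equals $\Delta\psi$ for some smooth $\psi$. At a maximum point $x$ of $v-\psi$ we have
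\[|f|\e^{2v}-k\le\Delta v\le\Delta\psi=\beta|f|-2k,\]
which forces $\e^{2v(x)}<\beta$. Hence $\e^{2v}<\kappa:=\beta\e^{2\osc\psi}$ on $M$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Preliminaries}

For a compact interval $I$, let $X^0(I)$ be the Banach algebra of functions on $I\times M$ with finite norm
\[\|z\|_{X^0}:=\sup|z|+\sup\frac{|z(t,x)-z(s,y)|}{|t-s|^{1/4}+\operatorname{dist}(x,y)^{1/2}}.\]
For even $m\ge0$, let $X^m(I)$ be the usual parabolic H\"older space of functions whose derivatives $\partial_t^j\nabla^iz$ with $2j+i\le m$ have finite $X^0$-norm. We use the linear Schauder theorem in the following form; see \cite[Chapter IV, \S5]{LSU} and, for closed manifolds, \cite[Theorems 2.3 and 2.4]{Hua}.

\begin{lemma}\label{schauder}
Let $0<T\le1$, $z_0\in C^\infty(M)$ and $a,b\in X^m[0,T]$, with $a\ge1/\Lambda$ and $\|a\|_{X^m}\le\Lambda$. Then the problem $\partial_tz=a\Delta z+b$, $z(0)=z_0$, has a unique solution $z\in X^{m+2}[0,T]$, and
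\[\|z\|_{X^{m+2}}\le C(m,\Lambda)\bigl(\|z_0\|_{C^{m+3}}+\|b\|_{X^m}\bigr).\]
\end{lemma}

Equation \eqref{flow} reads $\partial_tu=a[u]\Delta u+b[u]$, where
\[a[u]:=\e^{-2u},\qquad b[u]:=k\e^{-2u}+f-\alpha[u].\]
A bound for $u$ in $X^m$ bounds $a[u]$, $1/a[u]$ and $b[u]$ in $X^m$; for the term $\alpha[u]$, differentiate under the integral. So the usual bootstrap applies.

\begin{lemma}\label{smoothing}
Suppose that $u\in X^2[\tau,T]$ for all $\tau\in(0,T)$, that $u$ satisfies \eqref{flow}, and that $\|u\|_{X^0[0,T]}\le\Lambda$. Then $u$ is smooth on $(0,T]\times M$, and $\|u\|_{X^m[\tau,T]}\le C(m,\tau,\Lambda)$ for all even $m$ and all $\tau\in(0,T)$.
\end{lemma}

\begin{proof}
Assume the bound for some $m$ and all $\tau$. Let $t\in[\tau,T]$ and $\delta:=\min\{1,\tau/2\}$. Take a smooth function $\zeta$ of time with $\zeta(t-\delta)=0$ and $\zeta=1$ on $[t-\delta/2,t]$. On $[t-\delta,t]$, the function $z=\zeta u$ solves $\partial_tz=a[u]\Delta z+\zeta b[u]+\zeta'u$ with zero initial value. By uniqueness in $X^2$, it is the $X^{m+2}$-solution of Lemma~\ref{schauder}. This bounds $u$ in $X^{m+2}[t-\delta/2,t]$ independently of $t$, and hence in $X^{m+2}[\tau,T]$.
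\end{proof}

\subsection{Short-Time Existence}

We need local existence only for smooth initial data.

\begin{lemma}\label{local}
If $u_0\in C^\infty(M)$ and $\|u_0\|_{C^3}\le R$, there is a regular solution on $[0,T]$ for some $T=T(R)>0$.
\end{lemma}

\begin{proof}
Let $T\le1$. If $z(0)=0$ and $\|z\|_{X^2}\le1$, then $|z|\le T$ and $|z(t,x)-z(s,y)|\le\min\{2T,d\}\le(2Td)^{1/2}$, where $d=|t-s|+\operatorname{dist}(x,y)$. Thus
\begin{equation}\label{small}
\|z\|_{X^0}\le CT^{1/2}\|z\|_{X^2}\qquad\text{whenever }z(0)=0.
\end{equation}
Let $B$ be the closed unit ball about $u_0$ in $X^0[0,T]$. The maps $a,b\colon B\to X^0$ are bounded and Lipschitz, with constants depending only on $R$. For $v\in B$, let $\Phi(v)$ solve $\partial_tz=a[v]\Delta z+b[v]$, $z(0)=u_0$. Lemma~\ref{schauder} gives $\|\Phi(v)\|_{X^2}\le C(R)$. The difference $z=\Phi(v)-\Phi(w)$ solves
\[\partial_tz=a[v]\Delta z+(a[v]-a[w])\Delta\Phi(w)+b[v]-b[w],\qquad z(0)=0,\]
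so $\|z\|_{X^2}\le C(R)\|v-w\|_{X^0}$. By \eqref{small}, $\Phi$ is a contraction of $B$ into itself for small $T=T(R)$. Its fixed point lies in $X^2[0,T]$ and is a regular solution by Lemma~\ref{smoothing}.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Two solutions $u,v$ on $[0,T]$ with the same initial value coincide.
\end{lemma}

\begin{proof}
The function $w:=\e^{2u}-\e^{2v}$ has the sign of $u-v$ and satisfies
\[\partial_tw=2\Delta(u-v)+\rho,\qquad\rho:=2(f-\alpha[u])w-\frac2A\,\e^{2v}\int_Mfw\,d\mu.\]
As $u$ and $v$ are bounded, $\|\rho\|_1\le C\|w\|_1$. Multiply the equation by $\tanh(n(u-v))$ and integrate over $M$. Integration by parts shows that the Laplacian contributes a nonpositive term. Letting $n\to\infty$, we get $\int_M\sgn(w)\,\partial_tw\,d\mu\le C\|w\|_1$, and so
\[\|w(t)\|_1\le\|w(s)\|_1+C\int_s^t\|w(\sigma)\|_1\,d\sigma\qquad\text{for }0<s<t\le T.\]
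Now let $s\to0$ and apply Gronwall's inequality.
\end{proof}

\subsection{Global Existence}

We come to the main estimate.

\begin{proposition}\label{key}
Let $u$ be a regular solution on $[0,T]$ with $u_0\in\CA$ and $\|u_0\|_{C^1}\le R$. Then $\|u(t)\|_{C^1}\le C$ on $[0,T]$, where $C=C(R)$ does not depend on $T$.
\end{proposition}

\begin{proof}
All constants $C$ below are independent of $T$. Put
\[N:=\max_{[0,T]\times M}|u|,\qquad Z:=|du|_g^2=\e^{-2u}|\nabla u|^2,\qquad L:=\partial_t-\Delta_g=\partial_t-\e^{-2u}\Delta.\]
With $h:=f-\alpha$, we have $|h|\le H$ by Proposition~\ref{energy}(i), and \eqref{flow} can be written in the two forms
\[\partial_tu+K_g=h,\qquad Lu=k\e^{-2u}+h.\]

\textbf{Step 1:} We show that $Z\le C(1+N)^2$. Differentiation in time and Bochner's formula for $g$, with the Hessian term dropped, give
\[\partial_tZ=2\langle du,d\,\partial_tu\rangle_g-2Z\,\partial_tu,\qquad\Delta_gZ\ge2\langle du,d\,\Delta_gu\rangle_g+2K_gZ.\]
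Subtracting, and writing $\xi:=\e^{-2u}\nabla u$, we obtain
\[LZ\le2\langle du,d\,Lu\rangle_g-2hZ=-4k|\xi|^2+2\langle\xi,\nabla f\rangle-2hZ\le\frac{|\nabla f|^2}{4k}+2HZ.\]
The last step uses $k>0$. Moreover, since $2u\e^{-2u}\le1$,
\[L(u^2)=2u\,Lu-2Z\le k+2HN-2Z.\]
Therefore $W:=Z+(H+1)u^2$ satisfies
\[LW\le C(1+N)-2Z\qquad\text{on }(0,T]\times M.\]
Consider a point where $W$ attains its maximum over $[0,T]\times M$. If $t=0$ there, then $W\le C$. Otherwise $LW\ge0$ at this point, so $Z\le C(1+N)$ there. In both cases $\max Z\le\max W\le C(1+N)^2$.

\textbf{Step 2:} We show that $N\le C$. By Step 1 and Proposition~\ref{energy}(iii), at each time
\[\|\nabla u\|_3^3=\int_MZ\,\e^{2u}|\nabla u|\,d\mu\le C(1+N)^2\,\|\e^{2u}\|_2\|\nabla u\|_2\le C(1+N)^2.\]
Since $u(t)\in\CA$, it takes the value $\frac12\log A$ somewhere. Morrey's inequality $\osc u(t)\le C\|\nabla u(t)\|_3$ now yields
\[N\le\tfrac12|\log A|+C(1+N)^{2/3}.\]
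Hence $N\le C$, and then $|\nabla u|^2=\e^{2u}Z\le C$ by Step 1.
\end{proof}

\begin{corollary}\label{higher}
Under the same assumptions, for all even $m$ and all $\tau\in(0,T)$,
\[\|u\|_{X^0[0,T]}\le C(R),\qquad\|u\|_{X^m[\tau,T]}\le C(m,\tau,R).\]
\end{corollary}

\begin{proof}
By Proposition~\ref{key} and Lemma~\ref{smoothing}, only the H\"older bound in time remains to be shown. Let $0<t-s=r^4\le1$ and $v:=u(t)-u(s)$. Propositions~\ref{key} and~\ref{energy}(iii) give $|\nabla v|\le C$ and
\[\|v\|_2\le C\int_s^tF^{1/2}\,d\sigma\le C(t-s)^{1/2}=Cr^2.\]
The ball $B_r(x)$ has area at least $r^2/C$. Comparing $v(x)$ with the average of $v$ over this ball, we get
\[|v(x)|\le Cr+Cr^{-1}\|v\|_2\le Cr=C(t-s)^{1/4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (existence, uniqueness and bounds)]
Uniqueness is Lemma~\ref{unique}.

Suppose first that $u_0$ is smooth. By Lemmas~\ref{local} and~\ref{unique}, there is a regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{C^3}$ is bounded on $[T^*/2,T^*)$ by Corollary~\ref{higher}. Lemma~\ref{local}, applied at a time close to $T^*$, then extends $u$ beyond $T^*$. So $T^*=\infty$.

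Now let $u_0$ be Lipschitz. Mollifying in charts and adding constants which tend to zero, we find smooth $u_{0,n}\in\CA$ which are bounded in $C^1$ and converge to $u_0$ uniformly and in $H^1$. The corresponding global solutions $u_n$ satisfy the bounds of Proposition~\ref{key} and Corollary~\ref{higher} uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,\infty)\times M$ and in $C^\infty_{\mathrm{loc}}((0,\infty)\times M)$. The limit $u$ solves \eqref{flow}, \eqref{initial}. For $t>0$ it satisfies
\[u(t)\in\CA,\qquad\|u(t)\|_{C^1}\le C,\qquad E_f(u(t))\le\lim_{n\to\infty}E_f(u_{0,n})=E_f(u_0),\]
and
\begin{equation}\label{all}
\text{each space-time derivative of $u$ is bounded on $[1,\infty)\times M$.}
\end{equation}
As $t\to0$, we have $u(t)\to u_0$ uniformly, and so weakly in $H^1$ by the gradient bound. The energy inequality gives $\limsup_{t\to0}\|\nabla u(t)\|_2\le\|\nabla u_0\|_2$. Hence the convergence is strong, and $u\in C([0,\infty);H^1(M))$.
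\end{proof}

\subsection{Convergence of the Flow}

\begin{proof}[Proof of Theorem~\ref{main} (completed)]
Proposition~\ref{energy}(iii), applied from time $1$ on, shows that $F\ge0$ is integrable on $[1,\infty)$. By \eqref{all}, $F'$ is bounded there. Hence $F(t)\to0$ as $t\to\infty$.

Let $t_l\to\infty$. By \eqref{all}, a subsequence of $u(t_l)$ converges in $C^\infty(M)$ to some $u_\infty\in\CA$. Along it, $\alpha(t_l)\to-\lambda$ with $\lambda$ as in \eqref{static}. Inserting \eqref{flow} in the definition of $F$, we find
\[0=\lim_{l\to\infty}F(t_l)=\int_M\bigl(\e^{-2u_\infty}(\Delta u_\infty+k)+f+\lambda\bigr)^2\e^{2u_\infty}d\mu,\]
which is \eqref{static}.
\end{proof}

\subsection{\texorpdfstring{The Sign of the Constant $\lambda$}{The Sign of the Constant}}

\begin{proof}[Proof of Theorem~\ref{sign}]
In case (i), the solution is regular and $D\le2Ac$. Proposition~\ref{energy}(iii) gives $\|\e^{2u_\infty}\|_2\le C$, where $C$ depends only on $(M,\bar g)$, $A$ and $c$. Since $\|f+c\|_2^2\le c\varepsilon$,
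\[A\lambda=cA-k-\int_M(f+c)\e^{2u_\infty}d\mu\ge cA-k-C\sqrt{c\varepsilon},\]
which is positive for small $\varepsilon$. Case (ii) follows from Lemma~\ref{volume}. Finally, $f+\lambda$ is positive at a zero of $f$, and it is negative somewhere because $\int_M(f+\lambda)\e^{2u_\infty}d\mu=-k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSY} J.~Bartz, M.~Struwe and R.~Ye, \emph{A new approach to the Ricci flow on $S^2$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 475--482.

\bibitem{BEW} F.~Borer, P.~Elbau and T.~Weth, \emph{A variant prescribed curvature flow on closed surfaces with negative Euler characteristic}, arXiv:2301.12015 (2023).

\bibitem{BGS} F.~Borer, L.~Galimberti and M.~Struwe, \emph{``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{Cha} S.-Y.~A.~Chang, \emph{Non-linear Elliptic Equations in Conformal Geometry}, European Mathematical Society, Z\"urich, 2004.

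\bibitem{DL} W.-Y.~Ding and J.-Q.~Liu, \emph{A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.

\bibitem{Ham} R.~S.~Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem{Ho} P.~T.~Ho, \emph{Prescribed curvature flow on surfaces}, Indiana Univ. Math. J. 60 (2011), 1517--1541.

\bibitem{Hua} H.~Huang, \emph{The Cauchy problem for fully nonlinear parabolic systems on manifolds}, arXiv:1506.05030.

\bibitem{KW} J.~L.~Kazdan and F.~W.~Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. (2) 99 (1974), 14--47.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, Providence, 1968.

\bibitem{LSW} Y.~Luo, L.~Sun and G.~Wang, \emph{A flow approach to the Toda system}, arXiv:2602.20707 (2026).

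\bibitem{Str05} M.~Struwe, \emph{A flow approach to Nirenberg's problem}, Duke Math. J. 128 (2005), 19--64.

\bibitem{Str20} M.~Struwe, \emph{``Bubbling'' of the prescribed curvature flow on the torus}, J. Eur. Math. Soc. 22 (2020), 3223--3262.

\bibitem{SZ} L.~Sun and J.~Zhu, \emph{Global existence and convergence of a flow to Kazdan--Warner equation with non-negative prescribed function}, arXiv:2005.01141 (2020).

\bibitem{Vaz} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, Oxford, 2007.

\end{thebibliography}
\end{document}
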